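\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\TopicName}{}
\newtheorem{Topic}[equation]{\TopicName}
\newenvironment{topic}[1]{\renewcommand{\TopicName}{#1}\begin{Topic}}{\end{Topic}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\DI}{\operatorname{DI}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Torus normalizers in $2$--compact groups: a short proof}
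\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dwyer and Wilkerson that
identifies the normalizer of a maximal torus in a connected
$2$--compact group. An extension of a $2$--adic reflection group by its
torus is determined by three properties of its root subgroups, and we
check these properties directly for the normalizer and for its
algebraic model. The proof makes no appeal to Lie groups, to
classification or splitting theorems for $2$--compact groups, or to the
Shephard--Todd list.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X$ is a connected $2$--compact group, that is, a connected
loop space with finite mod~$2$ homology and a $2$--complete classifying
space $BX$. The normalizer $N$ of a maximal discrete torus
$T\cong(\Z/2^\infty)^r$ in $X$ is an ordinary group, which comes as an
extension
\begin{equation}\label{Basic}
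  1\to T\to N\to W\to 1.
\end{equation}
The Weyl group $W$ is a finite subgroup of $\Aut(T)=\GL(r,\Z_2)$, and it
is generated by \emph{reflections}, that is, by involutions $\sigma$ for
which $1-\sigma$ has rank one \cite[9.7]{DWmethods}. Dwyer and Wilkerson
\cite{DW} determined the class of \eqref{Basic}, extending a theorem of
Tits \cite{Tits} for Lie groups. Their result is the starting point of
the classification of $2$--compact groups in \cite{AGclass}. The purpose
of this paper is to give it a simpler proof.

\begin{topic}{Statement of the theorem}\label{Statement}
Let $T$ be any group isomorphic to $(\Z/2^\infty)^r$, let
$W\subset\Aut(T)$ be a finite group generated by reflections, and let
$\Sigma$ be the set of all reflections in $W$. Put
$T_\sigma=(1-\sigma)T\cong\Z/2^\infty$. A \emph{marking} of $(T,W)$ is a
family of elements $h_\sigma\in T_\sigma$, $\sigma\in\Sigma$, with
\[
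 2h_\sigma=0,\qquad h_{w\sigma w^{-1}}=wh_\sigma,\qquad
 h_\sigma\ne0\text{ if $\sigma$ is nontrivial mod~$2$.}
\]
The only roots of unity in $\Q_2$ are $\pm1$, so the centralizer
$C_\sigma$ of $\sigma$ in $W$ acts on $T_\sigma$ through a sign
character $\epsilon_\sigma\in H^1(C_\sigma;\F_2)$. Let $W$ act on the
free abelian group $\Z[\Sigma]$ by conjugation. By Shapiro's lemma there
is a unique class $k\in H^2(W;\Z[\Sigma])$ such that, for each $\sigma$,
restricting $k$ to $C_\sigma$ and taking the coefficient of $[\sigma]$
gives the integral Bockstein of $\epsilon_\sigma$. The \emph{reflection
extension} $\rho(W)$ is the extension with class $k$. The
\emph{normalizer extension} $\nu(T,W,\{h_\sigma\})$ is its pushout along
the map $\Z[\Sigma]\to T$, $[\sigma]\mapsto h_\sigma$. These are the
definitions of \cite[\S6]{DW}.

\begin{thm}[{Dwyer--Wilkerson \cite[1.9, 1.10]{DW}}]\label{Main}
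Every connected $2$--compact group $X$ gives rise to a natural marking
$\{h_\sigma\}$ of its pair $(T,W)$, and the extension \eqref{Basic} is
equivalent to $\nu(T,W,\{h_\sigma\})$.
\end{thm}

We also recover the converse from \cite[\S1]{DW}, so that the groups
$\nu(T,W,\{h_\sigma\})$ are exactly the normalizers which occur.

\begin{prop}[See Section~\ref{SRealize}]\label{Realize}
Every triple $(T,W,\{h_\sigma\})$ as in \ref{Statement} comes from a
connected $2$--compact group.
\end{prop}
\end{topic}

\begin{topic}{Earlier work}
The proof of Theorem~\ref{Main} in \cite{DW} identifies $\rho(W)$ with
the extended Weyl group of Tits by a study of reduced words, treats
compact Lie groups, and carries the result over to $X$ by means of the
classification of $2$--compact groups of semisimple rank at most two.
The Clark--Ewing list \cite{CE} and the product splitting theorem
\cite{DWproduct} are used to split off factors of type $\DI(4)$, which
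need a separate argument and a restriction formula for $\rho(W)$.
Andersen and Grodal \cite{AGaut} replaced the rank two classification by
computations in group cohomology, and sharpened the theorem so that it
keeps track of root subgroups. Their treatment still draws on the rank
one classification, the Clark--Ewing list, and results from \cite{Tits}
and \cite{DW}.

Here the homotopy theory is confined to the three general facts recalled
in \ref{Facts}. The low rank classifications are replaced by two
conjugacy arguments (Lemmas~\ref{RankOne} and~\ref{Commute}), and the
reduced words by a choice of signs (Proposition~\ref{NuHasCosets}). The
group $X$ is never decomposed, and $\DI(4)$ leaves a trace only in a
lemma about finite groups, which we prove directly.

Several ideas are borrowed. Characterizing an extension by its root
subgroups goes back to Tits, as does Lemma~\ref{TitsLemma}. The
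definition of root subgroups in $N$ and the use of a subgroup of
index~$7$ are from \cite{DW}, and the root subgroups in $\nu$ are those
of \cite[\S\S2--3]{AGaut}. For Weyl groups, the description of the
extension by sign changes of roots is familiar from \cite{Tits},
\cite[\S2.1]{LS} and \cite{Digne}; see also \cite{Beck} for complex
reflection groups. The cyclic products used in Section~\ref{SLemma} are
a standard way to find fields of definition \cite{Popov}.
\end{topic}

\begin{topic}{Organization of the paper}
Section~\ref{SCosets} shows that, for a given marking, at most one
extension of $W$ by $T$ has a \emph{system of root cosets}.
Section~\ref{SNu} finds such a system in $\nu$, and
Section~\ref{SCompact} finds one in $N$. The uniqueness argument rests
on a lemma whose proof is in Section~\ref{SLemma}.
Section~\ref{SRealize} is needed only for Proposition~\ref{Realize}.
\end{topic}

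\begin{topic}{Notation and terminology}\label{Notation}
We write $T$ additively and its extensions multiplicatively. Let
$L=\Hom(\Z/2^\infty,T)$ and $V=\Q\otimes L$, so that $T=V/L$. Put
$A_\sigma=(1+\sigma)T$. Then $T_\sigma$ and $A_\sigma$ are the largest
divisible subgroups on which $\sigma$ acts by $-1$ and by $+1$
respectively, and $T=T_\sigma+A_\sigma$. A \emph{root} of $\sigma$ is a
generator $v_\sigma$ of the $\Z_2$--module $L\cap(1-\sigma)V$. The
element of order two in $T_\sigma$ is $v_\sigma/2$, and so
\begin{equation}\label{Meet}
  T_\sigma\cap T_\tau\ne0\iff v_\sigma\equiv v_\tau \bmod 2L.
\end{equation}
Suppose that $J\subset\Sigma$ generates the subgroup $H$, and let $V_J$
be the span of the roots of $J$. Then $V/V_J$ is the module of
$H$--coinvariants, so Maschke's theorem gives
\begin{equation}\label{Maschke}
  V=V^H\oplus V_J .
\end{equation}
In particular, a reflection in $W$ is determined by the line through its
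root, and also by its fixed hyperplane.

Two distinct reflections $\sigma,\tau$ form an \emph{isolated pair} if no
third reflection has a root in $V_{\{\sigma,\tau\}}$. By
\eqref{Maschke}, it is the same to ask that no third reflection fix
$V^\sigma\cap V^\tau$ pointwise. An isolated pair commutes, because
$\sigma\tau\sigma$ has its root in $V_{\{\sigma,\tau\}}$. Distinct
commuting reflections fix each other's roots, so for such a pair
$T_\sigma\subset A_\tau$ and $T_\tau\subset A_\sigma$.
\end{topic}

\section{Root cosets}\label{SCosets}

In this section we fix a triple $(T,W,\{h_\sigma\})$ and give a criterion
for two extensions of $W$ by the module $T$ to be equivalent.

\begin{defn}
A \emph{system of root cosets} in an extension $E$ of $W$ by $T$ is a
family of subsets $R_\sigma\subset E$, $\sigma\in\Sigma$, such that:
\begin{itemize}
\item[(R1)] $R_\sigma$ is a coset of $T_\sigma$, and its elements lie
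  over $\sigma$ and have square $h_\sigma$;
\item[(R2)] $gR_\sigma g^{-1}=R_{w\sigma w^{-1}}$ whenever $g\in E$ lies
  over $w\in W$;
\item[(R3)] if $\sigma,\tau$ is an isolated pair, the elements of
  $R_\sigma$ commute with those of $R_\tau$.
\end{itemize}
The group $T_\sigma\cup R_\sigma$ is then called the \emph{root subgroup}
of $\sigma$.
\end{defn}

\begin{prop}\label{Unique}
Two extensions of $W$ by $T$ which have systems of root cosets for the
same marking are equivalent.
\end{prop}

We deduce this from two lemmas. Let $m(\sigma,\tau)$ be the order of
$\sigma\tau$, and let $(xy)_m$ denote the alternating product
$xyx\cdots$ with $m$ factors.

\begin{lem}[{Compare \cite[3.3]{Tits}}]\label{TitsLemma}
Assume {\rm(R1)} and {\rm(R2)}. Suppose that $x\in R_\sigma$,
$y\in R_\tau$ and $m=m(\sigma,\tau)$. Then $d=(xy)_m(yx)_m^{-1}$ belongs
to $T_\sigma\cap T_\tau$.
\end{lem}

\begin{proof}
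Let $g=(xy)_{m-1}$. Then $(yx)_m=yg$ and $(xy)_m=gu$, where $u$ is $x$
or $y$, and so $d=gug^{-1}y^{-1}$. Since $d$ maps to $1$ in $W$, the
element $gug^{-1}$ lies over $\tau$. By (R2) it belongs to $R_\tau$, and
hence $d\in T_\tau$. Exchanging $x$ and $y$ gives $d^{-1}\in T_\sigma$.
\end{proof}

\begin{lem}[See Section~\ref{SLemma}]\label{OddIndex}
There is a subset $S\subset\Sigma$ such that:
\begin{enumerate}
\item the subgroup $W'$ generated by $S$ has odd index in $W$, and the
  relations $(\sigma\tau)^{m(\sigma,\tau)}=1$, $\sigma,\tau\in S$, give
  a presentation of $W'$;
\item distinct $\sigma,\tau\in S$ with $T_\sigma\cap T_\tau\ne0$ form an
  isolated pair.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{Unique}]
Call the extensions $E$ and $E'$. For $\sigma\in S$ pick $x_\sigma\in E$
and $x'_\sigma\in E'$ in the root cosets of $\sigma$. For distinct
$\sigma,\tau\in S$ the braid relation
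\[
  (x_\sigma x_\tau)_m=(x_\tau x_\sigma)_m,\qquad m=m(\sigma,\tau),
\]
holds by Lemma~\ref{TitsLemma} if $T_\sigma\cap T_\tau=0$, and by (R3)
otherwise. The same is true in $E'$. The class $[E]-[E']\in H^2(W;T)$
is represented by the quotient of $E\times_WE'$ by the diagonal copy of
$T$. In this quotient the elements $(x_\sigma,x'_\sigma)$ satisfy the
braid relations, and their squares $(h_\sigma,h_\sigma)$ are trivial.
They therefore define a splitting over $W'$. Since $W'$ has odd index,
restriction $H^2(W;T)\to H^2(W';T)$ is injective, and so $[E]=[E']$.
\end{proof}

\section{The normalizer extension}\label{SNu}

In this section we check the criterion for the algebraic model.

\begin{prop}\label{NuHasCosets}
The extension $\nu=\nu(T,W,\{h_\sigma\})$ has a system of root cosets.
\end{prop}

\begin{topic}{A model for the reflection extension}\label{Model}
Choose roots in such a way that $wv_\sigma=\pm v_{w\sigma w^{-1}}$ for
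all $w$ and $\sigma$. Let $n(w)\in\F_2[\Sigma]$ be the sum of the
elements $[w\sigma w^{-1}]$ for which the sign is negative. Then
$n(ww')=n(w)+w\,n(w')$, so that
\[
  \{(u,w)\in\Z[\Sigma]\rtimes W\mid u\equiv n(w)\bmod 2\}
\]
is a group. It is an extension of $W$ by $2\Z[\Sigma]\cong\Z[\Sigma]$,
and its class is the Bockstein of the class of $n$. For $w\in C_\sigma$
the coefficient of $[\sigma]$ in $n(w)$ is $\epsilon_\sigma(w)$, so this
Bockstein is $k$. Thus we have a model for $\rho(W)$, and we still have
one after changing the signs of any of the $v_\sigma$.
\end{topic}

\begin{proof}[Proof of Proposition~\ref{NuHasCosets}]
Let $Q_\sigma\subset\rho(W)$ be the set of lifts of $\sigma$ whose square
is $[\sigma]\in\Z[\Sigma]$. Conjugation in $\rho(W)$ permutes these sets.

Suppose that $J$ is a single reflection or an isolated pair, and let $H$
be the group it generates. A vector negated by an element of $H$ lies in
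$V_J$, so no element of $H$ negates a root $v_\phi$ with
$\phi\in\Sigma\setminus J$. We can therefore choose the signs in
\ref{Model} so that $H$ permutes these $v_\phi$. Then
$n(\sigma)=[\sigma]$ for $\sigma\in J$, and the element
$([\sigma],\sigma)$, whose square is $(2[\sigma],1)$, belongs to
$Q_\sigma$. It follows that every $Q_\sigma$ is nonempty, and that for an
isolated pair $\sigma,\tau$ some element of $Q_\sigma$ commutes with some
element of $Q_\tau$.

Two elements of $Q_\sigma$ differ by an element of $\ker(1+\sigma)$,
which equals $(1-\sigma)\Z[\Sigma]$ because $\Z[\Sigma]$ is a permutation
module. So the image of $Q_\sigma$ in $\nu$ lies in a single coset
$R_\sigma$ of $T_\sigma$. This gives (R1), since $\sigma$ negates
$T_\sigma$. Property (R2) holds for $g$ in the image of $\rho(W)$. It
also holds for $g=t\in T$, since conjugation by $t$ multiplies a lift of
$\sigma$ by $(1-\sigma)t$. These elements generate $\nu$. Finally, for an
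isolated pair, $\sigma$ fixes $T_\tau$ and $\tau$ fixes $T_\sigma$
pointwise, so (R3) follows from the existence of one commuting pair.
\end{proof}

\begin{rem}
We have not needed to compare $\rho(W)$ with $\rho(W')$ for a reflection
subgroup $W'$. The restriction of the former is not always the sum of the
latter and a split extension, as is asserted for certain $W'$ in the
proof of \cite[10.1]{DW}. Indeed, if $-1\in W'$, then every coefficient
of the restriction of $k$ to $\{\pm1\}$ is nonzero. This happens for the
subgroup of index~$7$ in the Weyl group of $\DI(4)$.
\end{rem}

\section{$2$--compact groups}\label{SCompact}

In this section we construct a marking and a system of root cosets for
the extension \eqref{Basic}, and so prove Theorem~\ref{Main}.

\begin{topic}{Standard facts}\label{Facts}
The following statements hold for any connected $2$--compact group $X$,
with its structure maps $BT\to BN\to BX$. All homotopies are free.
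\begin{itemize}
\item[(F1)] Every map $B\Z/2^n\to BX$ is homotopic to one induced by a
  homomorphism $\Z/2^n\to T$ \cite[5.6, 8.11]{DWmethods}. The
  homomorphism is unique up to the action of $W$ (\cite[4.1]{Moller} or
  \cite[3.4]{DWproduct}).
\item[(F2)] The map $B\Z/2\to BX$ given by an element of order two in $N$
  is not null homotopic \cite[\S7, 9.9]{DWmethods}.
\item[(F3)] For a subgroup $A\subset T$, the component of the inclusion in
  $\Map(BA,BX)$ is the classifying space of a $2$--compact group
  $C_X(A)$. This group has maximal discrete torus $T$, and its Weyl group
  is the pointwise stabilizer $W_A$ of $A$. The Weyl group $W_A^0$ of its
  identity component is generated by a set of reflections in $W_A$ which
  includes every $\sigma$ with $A\subset A_\sigma$. The component group
  is $W_A/W_A^0$, and it is trivial if $A$ is divisible
  \cite[7.6, 7.8]{DWcenter}, \cite[3.8]{MNcenter}.
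\end{itemize}
\end{topic}

\begin{topic}{Conjugacy}
Two elements of $N$ of $2$--power order are \emph{conjugate in $X$} if
they give homotopic maps $B\Z/2^n\to BX$. By (F1) this does not depend on
which common multiple $2^n$ of their orders is used. Elements conjugate
in $N$ are conjugate in $X$, and conjugacy is preserved by taking powers.

Suppose that $A\subset T$ is divisible, and let $N_A$ be its centralizer
in $N$. Multiplication $A\times N_A\to N$ gives, by adjunction, a map
$BN_A\to BC_X(A)$. For $x,y\in N_A$ of $2$--power order, write
$x\sim_Ay$ if $x$ and $y$ become conjugate in $C_X(A)$. Explicitly, this
means that the homomorphisms $A\times\Z/2^n\to N$ given by
$(b,i)\mapsto bx^i$ and $(b,i)\mapsto by^i$ induce homotopic maps to
$BX$. If $x\sim_Ay$, then
\begin{equation}\label{Formal}
  ax\sim_Aay\quad(a\in A),\qquad
  gxg^{-1}\sim_{gAg^{-1}}gyg^{-1}\quad(g\in N),
\end{equation}
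and $x\sim_{A'}y$ for every divisible $A'\subset A$. For the first
formula, take $n$ large and precompose with $(b,i)\mapsto(b+ia,i)$. For
the second, use the fact that an inner automorphism of $N$ induces a self
map of $BN$ homotopic to the identity.
\end{topic}

\begin{defn}
Let $R_\sigma$ be the set of lifts $x\in N$ of $\sigma$ such that
$x\sim_{A_\sigma}t$ for some $t\in T_\sigma$.
\end{defn}

\begin{lem}\label{RankOne}
The set $R_\sigma$ is a coset of $T_\sigma$. Its elements have a common
square $h_\sigma\in T_\sigma$, and $2h_\sigma=0$. If
$T_\sigma\cap A_\sigma\ne0$, then $h_\sigma\ne0$.
\end{lem}

\begin{proof}
Write $\sim$ for $\sim_{A_\sigma}$. By (F3) and \ref{Notation},
$C_X(A_\sigma)$ is connected and has Weyl group $\{1,\sigma\}$. Let $x$
be a lift of $\sigma$. By (F1), $x\sim t$ for some $t\in T$. Since
$T=T_\sigma+A_\sigma$, we can use \eqref{Formal} to adjust $x$ so that
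$t\in T_\sigma$.

The $T$--conjugacy classes of lifts of $\sigma$ are the cosets
$T_\sigma ax$, $a\in A_\sigma$. Now $ax\sim a+t$, and by the uniqueness
in (F1) this is conjugate to an element of $T_\sigma$ only if
$a\in T_\sigma$. Hence $R_\sigma=T_\sigma x$. Since $\sigma$ negates
$T_\sigma$, all elements of this coset have square $h_\sigma=x^2$. From
$x^2\sim2t$ and (F1) we get $h_\sigma=\pm2t\in T_\sigma$. As $h_\sigma$
commutes with $x$, it is both fixed and negated by $\sigma$, and so
$2h_\sigma=0$.

Suppose that $T_\sigma\cap A_\sigma\ne0$ and $h_\sigma=0$. Then $2t=0$,
and so $t\in A_\sigma$. By \eqref{Formal} the element $t^{-1}x$, which
has order two, is conjugate to the identity. This contradicts (F2).
\end{proof}

The sets $R_\sigma$ thus satisfy (R1), and they satisfy (R2) by
\eqref{Formal}. In particular $h_{w\sigma w^{-1}}=wh_\sigma$. If $\sigma$
is nontrivial mod~$2$, it moves some $t\in T$ of order two, and
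$t-\sigma t=t+\sigma t$ is a nonzero element of
$T_\sigma\cap A_\sigma$. So $\{h_\sigma\}$ is a marking. It is the marking
of \cite[\S9]{DW}, since by (F1) the group $T_\sigma\cup R_\sigma$ is the
root subgroup defined there. Only (R3) remains.

\begin{lem}\label{Commute}
Suppose that $\sigma,\tau$ is an isolated pair, $x\in R_\sigma$ and
$y\in R_\tau$. Then $xy=yx$.
\end{lem}

\begin{proof}
By Lemma~\ref{TitsLemma}, $z=xyx^{-1}y^{-1}$ lies in
$T_\sigma\cap T_\tau$, which is contained in $A_\tau\cap A_\sigma$.
Suppose that $z\ne0$. Being fixed and negated by $\sigma$, the element $z$
has order two, and Lemma~\ref{RankOne} gives $x^2=y^2=z$. Hence
\[
  x\sim_{A_\sigma}s\in T_\sigma,\qquad y\sim_{A_\tau}t\in T_\tau,
  \qquad 2s=2t=z.
\]
Let $A$ be the image of $V^\sigma\cap V^\tau$ in $T$, and put
$Y=C_X(A)$. Then $Y$ is connected, and its Weyl group is
$\{1,\sigma,\tau,\sigma\tau\}$ because the pair is isolated. Applying
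(F3) to $Y$ gives two statements.
\begin{itemize}
\item[(a)] $C_Y(s)$ is connected, since the stabilizer of $s$ is
  $\{1,\tau\}$ and $s\in A_\tau$.
\item[(b)] The identity component $C$ of $C_Y(s+t)$ has trivial Weyl
  group, since neither $\sigma$ nor $\tau$ fixes $s+t$.
\end{itemize}
We will get a contradiction by mapping the nonabelian group
$N_\sigma=T_\sigma\cup R_\sigma$ into $C$.

Put $u=sy$. This element has order two, and by \eqref{Formal} it is
conjugate in $Y$ to $s+t$. It commutes with $T_\sigma$, and also with
$x$, because $xux^{-1}=s^{-1}zy=u$. The map
$B\langle u\rangle\times BN_\sigma\to BN_A\to BY$ therefore has an adjoint
\[
  f\colon BN_\sigma\to BC_Y(s+t).
\]
We claim that $f$ is trivial on fundamental groups. The target has finite
fundamental group, so $f$ kills the divisible group $T_\sigma$. To deal
with $x$, consider
$\psi\colon B\langle u\rangle\times B\langle x\rangle\to BY$. Since $x$
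is conjugate in $Y$ to $s$, the other adjoint of $\psi$ is a map
$B\langle u\rangle\to BC_Y(s)$. By (a), we can apply (F1) to this map,
and we find that $\psi$ is homotopic to a map induced by a homomorphism
$\langle u\rangle\times\langle x\rangle\to T$. Hence the restriction of
$f$ to $B\langle x\rangle$ factors up to homotopy through $BT$. As $T$ is
divisible, $f$ kills $x$, and the claim follows.

So $f$ lifts to the universal cover $BC$. By (b) and (F1), the image of
$s\in N_\sigma$ is conjugate in $C$ to a unique $s'\in T$. Since $s$ is
conjugate in $N_\sigma$ to its inverse, $s'=-s'$. Thus the image of
$z=2s$ is conjugate to the identity in $C$. Composing with the evaluation
maps $BC\to BY\to BX$ shows that $z$ is conjugate to the identity in $X$,
contrary to (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We have constructed a marking $\{h_\sigma\}$ and a system of root cosets
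for it in $N$. Apply Propositions~\ref{NuHasCosets} and~\ref{Unique}.
\end{proof}

\section{A lemma on reflection groups}\label{SLemma}

In this section we prove Lemma~\ref{OddIndex}. The main step is the
following proposition. It can be read off from the list in \cite{CE},
but a direct proof is short.

\begin{prop}\label{Dichotomy}
Suppose that $W\ne1$ acts irreducibly on $V$. Then either
\begin{itemize}
\item[(i)] $V=\Q_2\otimes_\Q V_0$ for a $W$--invariant rational subspace
  $V_0$, or
\item[(ii)] $\dim V=3$ and $W=\{\pm1\}\times G$, where $G$ maps
  isomorphically onto $\GL(L/2L)$.
\end{itemize}
\end{prop}

A root of unity of degree at most two over $\Q_2$ has order $1$, $2$,
$3$, $4$ or $6$, and its minimal polynomial is rational. One of degree
three has order $7$ or $14$. Put $e_\sigma=1-\sigma$ and write
$e_\sigma(v)=\alpha_\sigma(v)v_\sigma$, so that
$\alpha_\sigma(L)\subset\Z_2$ and $\alpha_\sigma(v_\sigma)=2$. For
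$\sigma\ne\tau$, the product $\sigma\tau$ acts on the plane
$V_{\{\sigma,\tau\}}$ with order $m(\sigma,\tau)$, determinant $1$ and
trace $\tr(e_\sigma e_\tau)-2$. Therefore
\begin{equation}\label{Pairs}
  \tr(e_\sigma e_\tau)=\alpha_\sigma(v_\tau)\alpha_\tau(v_\sigma)
  =0,1,2,3\quad\text{according as}\quad m(\sigma,\tau)=2,3,4,6.
\end{equation}
In particular, if this trace vanishes then $\sigma$ and $\tau$ commute,
and $e_\sigma e_\tau=0$.

\begin{proof}[Proof of Proposition~\ref{Dichotomy}]
Suppose first that every product of three reflections has rational trace.
For reflections $\sigma_1,\dots,\sigma_n$ we show by induction on $n$
that
\[
  \tr(e_1\cdots e_n)=\alpha_1(v_2)\alpha_2(v_3)\cdots\alpha_n(v_1)
\]
is rational; here the subscript $i$ stands for $\sigma_i$. For $n\le3$
this follows from \eqref{Pairs} and the assumption. For $n\ge4$ the
identity
\[
  \tr(e_1\cdots e_n)\tr(e_1e_3)=\tr(e_1e_2e_3)\tr(e_1e_3e_4\cdots e_n)
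\]
gives the induction step if $\tr(e_1e_3)\ne0$, and a cyclic shift gives
it if $\tr(e_2e_4)\ne0$. Otherwise $e_1e_3=e_2e_4=0$. Then
$e_1e_2e_3e_4=-e_1(\sigma_2e_3\sigma_2)e_4$, and induction applies again
because $\sigma_2e_3\sigma_2=e_{\sigma_2\sigma_3\sigma_2}$. It follows
that $\alpha_\sigma(wv_\sigma)=\tr(e_\sigma w)$ is rational for all
$w\in W$. Fix $\sigma$, and let $V_0$ be the rational span of
$Wv_\sigma$. By irreducibility $V_0$ spans $V$, and the functionals
$\alpha_\sigma w$ span the dual of $V$. These functionals are rational on
$V_0$, so $\dim_\Q V_0\le\dim V$ and (i) holds.

Now suppose that some three reflections have a product $w$ with irrational
trace. Let $H$ be the group they generate, $U$ the span of their roots,
and $M=L\cap U$. By \eqref{Maschke} and the list of roots of unity,
$\dim U=3$, and $g=w^2$ has order $7$ and acts irreducibly on $U$. The
idempotent $\frac17\sum g^i$ shows that $L=L^H\oplus M$.

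Let $K$ be the normal subgroup of $W$ consisting of the elements which are
trivial mod~$2$. Their squares are trivial mod~$4$ and of finite order,
hence trivial by Minkowski's lemma. So $K$ is an elementary abelian
$2$--group, and $V$ is the direct sum of the common eigenspaces of $K$,
which are permuted by $W$. The element $g$ preserves each eigenspace,
since an orbit of length $7$ would force $1-g$ to have rank at least~$6$.
If $V'$ is an eigenspace on which $g$ is nontrivial, then
$U=(1-g)V'\subset V'$. Thus $K$ acts on $U$ by the scalars $\pm1$.

The kernel of $H\to\GL(M/2M)$ is $H\cap K$, which therefore contains
neither $g$ nor the three given reflections. So the image has order
divisible by $14$. No proper subgroup of the simple group $\GL(3,\F_2)$
has this property, since its eight Sylow $7$--subgroups generate it and
have normalizers of order~$21$. The map is thus onto. It is not injective,
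because $\det\colon H\to\{\pm1\}$ is nontrivial. Hence $K$ contains the
element which is $-1$ on $U$ and $1$ on $V^H$, and so $U=V'$. Any
reflection in $W$ fixes a nonzero vector of this eigenspace, and therefore
preserves it. By irreducibility $U=V$. Now $K=\{\pm1\}$, and (ii) holds
with $G=\ker(\det)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{OddIndex}]
Write $V=V^W\oplus V_1\oplus\dots\oplus V_l$ with each $V_i$ irreducible.
A reflection acts nontrivially on just one $V_i$, so $W$ is a
corresponding product of reflection groups, and reflections in different
factors form an isolated pair. In view of \eqref{Meet}, it is enough to
treat each factor with its lattice $L\cap V_i$. So assume that $V$ is
irreducible.

In case (i), $W$ is a reflection group on $\R\otimes V_0$. Let $S$ be a
set of simple reflections; then (1) holds with $W'=W$ \cite[1.9]{Hum}.
Suppose that $\sigma,\tau\in S$ are distinct and
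$v_\sigma\equiv v_\tau\bmod 2L$. Then $\alpha_\sigma(v_\tau)$ and
$\alpha_\tau(v_\sigma)$ are both even, so $\sigma$ and $\tau$ commute by
\eqref{Pairs}. Every reflection with a root in $V_{\{\sigma,\tau\}}$
belongs to $\langle\sigma,\tau\rangle$ \cite[1.10]{Hum}, and so the pair
is isolated.

In case (ii), let $P\subset G$ be the stabilizer of a nonzero vector
$\bar v\in L/2L$. This is a symmetric group on four letters, of index~$7$
in $G$. Its only faithful three-dimensional representation of determinant
one is as the rotation group of a cube. So $W'=\{\pm1\}\times P$ acts as
the full symmetry group of a cube, and (1) holds for a set $S$ of three
simple reflections of $W'$. The span of their roots in $L/2L$ contains
$(1-w)(L/2L)$ for all $w\in P$. Since $P$ is transitive on the six vectors
other than $0$ and $\bar v$, this span is all of $L/2L$. The three roots
are therefore distinct mod~$2$, and (2) holds by \eqref{Meet}.
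\end{proof}

\section{Realizing the markings}\label{SRealize}

In this section we prove the converse to Theorem~\ref{Main}. Note first
that the marking of $X$ can be read off from $N$. If $\sigma$ is
nontrivial mod~$2$, there is only one possible value of $h_\sigma$. If
$\sigma$ is trivial mod~$2$, the idempotent $e_\sigma/2$ gives
$T=T_\sigma\oplus A_\sigma$. The squares of the lifts of $\sigma$ form the
coset $h_\sigma+A_\sigma$, so in this case $h_\sigma=0$ exactly when
\eqref{Basic} splits over $\langle\sigma\rangle$.

\begin{proof}[Proof of Proposition~\ref{Realize}]
Averaging over a subgroup of order $7$, as above, splits off from $L$ each
summand of type (ii). Since we can take products of $2$--compact groups,
we may assume that $V$ is irreducible of type (ii), or else that $V$ has a
$W$--invariant rational form $V_0$.

There is only one triple of the first kind. Indeed, the two irreducible
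characters of $\GL(3,\F_2)$ of degree three are exchanged by an
automorphism, the lattice is unique up to scaling because $L/2L$ is a
simple module, and no reflection is trivial mod~$2$. This triple is
realized by $\DI(4)$, which has rank three and Weyl group
$\Z/2\times\GL(3,\F_2)$ \cite{DWnew}.

In the second case, choose a $W$--invariant $\Z$--lattice $L_1$ in $V_0$
and put $L_0=L\cap L_1[\frac12]$, so that $L=\Z_2\otimes L_0$. Take each
$v_\sigma$ to be a primitive vector of $L_0$. The pairs
$\pm(\alpha_\sigma,v_\sigma)$ for $h_\sigma\ne0$ and
$\pm(\alpha_\sigma/2,2v_\sigma)$ for $h_\sigma=0$ are the roots and
coroots, in the classical sense, of a reduced root datum with cocharacter
lattice $L_0$. Let $\Gamma$ be the corresponding connected compact Lie
group \cite[\S4, no.~9]{Bou}, and $X$ its $2$--completion. The torus
normalizer of $X$ is the fibrewise completion of that of $\Gamma$
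\cite[1.8]{MNtori}, so $X$ has the pair $(T,W)$. Suppose that $\sigma$ is
trivial mod~$2$. In $\Gamma$ it has a lift whose square is half its coroot
modulo $L_0$. As above, the normalizer in $\Gamma$ therefore splits over
$\langle\sigma\rangle$ exactly when $h_\sigma=0$. The obstruction to
splitting lies in
$H^3(\langle\sigma\rangle;L_0)\cong H^3(\langle\sigma\rangle;L)$, so the
same is true for $X$. Thus $X$ has the given marking.
\end{proof}

\end{document}
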